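# Realising isomorphisms of extended intersection forms over any simply-connected normal type, and counterexamples to the Q-form conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy determined which isomorphisms between the Q-forms of normal $(q-1)$-smoothings $M^{2q}\to B$ are induced by h-cobordisms, when $B$ is simply-connected, $q$ is even and $H_q(B)$ is free. We solve this problem for every $q\ge2$ and every simply-connected $B$. For even $q\geq 4$ we also classify the normally bordant smoothings with a given Q-form. We deduce that Crowley's Q-form conjecture fails in every dimension $4k\ge8$, even up to homotopy equivalence.

## 1. Introduction

Let $q\ge2$ and $\epsilon=(-1)^q$. Let $B$ be a simply-connected CW complex with an oriented stable vector bundle $\xi$. A *smoothing* is a closed smooth oriented $2q$-manifold $M$ with a $q$-connected map $f\colon M\to B$ covered by a bundle map $\nu_M\to\xi$. All bordisms and h-cobordisms are over $(B,\xi)$. Bordisms between bordisms are rel boundary.

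We use the notation
$$H=H_q(M),\quad T=\operatorname{tors}H,\quad F=H/T,\quad Q=H_q(B),\quad \mu=f_*\colon H\to Q,\quad A=\ker\mu,\quad \bar Q=Q/\mu(T).$$
The induced surjection $F\to\bar Q$ is $\bar\mu$, and $\lambda$ is the intersection form. The *Q-form* of $M$ is $E(M)=(H,\lambda,\mu)$. When two smoothings $M_0,M_1$ are given, unindexed symbols refer to $M_0$.

An h-cobordism $V$ from $M_0$ to $M_1$ induces an isomorphism $I_V\colon E(M_0)\to E(M_1)$. For $q\ge3$ this is induced by a diffeomorphism compatible with the normal structures. Given a bordism $W$ from $M_0$ to $M_1$ and an isomorphism $I\colon E(M_0)\to E(M_1)$, we call $(W,I)$ *realisable* if $W$ is bordant to an h-cobordism $V$ with $I_V=I$.

### Previous results

Kreck [K2] proved that bordant smoothings with the same Euler characteristic are stably diffeomorphic. They are diffeomorphic if $q$ is odd, or if $q\geq 3$ and one of them splits off $S^q\times S^q$. These results do not prescribe the induced map on $H_q$. For $(q-1)$-connected almost parallelisable manifolds, the induced maps were determined in [K1], building on work of Wall.

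The best general results are due to Nagy. They assume that **$q$ is even and $Q$ is free**.

* [N1, Theorem 1.2]: If $E(M_0)\cong E(M_1)$, then every $W$ is bordant to an h-cobordism. This is a special case of Crowley's Q-form conjecture [B+, Problem 11]. By the *Q-form conjecture* we mean the same statement without the freeness hypothesis.
* [N2, Theorems 1.1–1.2]: The pair $(W,I)$ is realisable if and only if $I$ extends to the Q-forms with $\mathbb Z/m$ coefficients for all $m$. In particular, every pair is realisable if $H_{q-1}(B)$ is also free.

### New results

Regard $N=M_0\sqcup M_1$ as a subspace of $B$, using a mapping cylinder. For an abelian group $C$ put
$$\mathcal H(C)=H_q(B;C)/\operatorname{im}(T\otimes C).$$
This is an additive functor of $C$. It contains $\bar Q\otimes C$, and $\mathcal H(\mathbb Z)=\bar Q$. Choose a class $\alpha\in H^{q+1}(B,N;A)$ that evaluates on homology as
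$$H_{q+1}(B,N)\xrightarrow{\ \partial\ }\ker(H_0\oplus H_1\to Q)\longrightarrow A,\qquad (x_0,x_1)\mapsto x_0+I^{-1}x_1,$$
where $H_i=H_q(M_i)$. Define
$$o(W,I)=[\alpha\cap[W]]\in\mathcal H(A).$$

Say that $(B,\xi)$ is of *Arf type* if $q$ is odd and the Wu class $v_{q+1}(\xi)$ vanishes on $H_{q+1}(B;\mathbb Z)$. In this case self-intersections define a quadratic function $\kappa\colon A\to\mathbb Z/2$ (§4).

**Theorem A.** *Let $q\ge2$ and let $B$ be simply-connected.*

1. *If $(B,\xi)$ is not of Arf type, in particular if $q$ is even, then $(W,I)$ is realisable if and only if $o(W,I)=0$.*
2. *If $(B,\xi)$ is of Arf type, then $(W,I)$ is realisable if and only if $I$ preserves $\kappa$, $o(W,I)=0$, and the secondary obstruction $o_2(W,I)$ of §5 vanishes. The latter lies in a finite $\mathbb Z/2$-vector space.*

For automorphisms the answer is purely algebraic. Write $A^*=\operatorname{Hom}(A,\mathbb Z)$ and $\hat x=\lambda(x,\cdot)|_A\in A^*$.

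**Corollary.** *An automorphism $\Psi$ of $E(M)$ is induced by an h-cobordism bordant to $M\times[0,1]$ if and only if there is a homomorphism $\omega\colon A^*\to A$ such that*
$$\Psi(x)=x-\omega(\hat x)\quad\text{for all }x\in H,$$
*and such that, in Arf type, $\kappa(\omega\phi)\equiv\phi(\omega\phi)\pmod 2$ for all $\phi\in A^*$.*

Now let $q$ be even. Let $S=\operatorname{tors}\bar Q$ and $S^\vee=\operatorname{Hom}(S,\mathbb Q/\mathbb Z)$. The formula $v(\bar\mu h)=\frac12\lambda(h,h)$ defines a character $v\colon\bar Q\to\mathbb Q/\mathbb Z$, which we also regard as an element of $S^\vee$. Consider the finite group
$$\mathcal L=\{\text{bilinear }b\colon S^\vee\times S^\vee\to\mathbb Q/\mathbb Z\ \mid\ b(x,x)=b(x,v)\text{ for all }x\}.$$
In §6 we extract from $o(W,I)$ a form $b(W,I)\in\mathcal L$. We use two subgroups of $\mathcal L$.

* $\mathcal L_{\rm aut}$ consists of the forms $b(M_0\times[0,1],\Psi)$ with $\Psi\in\operatorname{Aut}E(M_0)$. They are given explicitly by (6.2).
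* $\mathcal L_\Omega$ consists of the linking forms $\langle\beta x\cup y,[Y]\rangle$ of closed $(2q+1)$-manifolds $Y$ over $(B,\xi)$, where $\beta$ is the Bockstein.

**Theorem B.** *Let $q$ be even.*

1. *$W$ is bordant to an h-cobordism if and only if $b(W,I)\in\mathcal L_{\rm aut}$.*
2. *Let $q\ge4$. The h-cobordism classes of smoothings bordant to $M_0$ with Q-form isomorphic to $E(M_0)$ are in bijection with $\mathcal L/(\mathcal L_{\rm aut}+\mathcal L_\Omega)$.*
3. *$\mathcal L=0$ if and only if $S$ is cyclic and $v$ vanishes on its elements of order two. The Q-form conjecture holds in this case.*
4. *Suppose $H_{q-1}(B)$ is free. If $\mathcal L=0$, every pair is realisable. If $\mathcal L\ne0$, some automorphism of $E(M_0\#(S^q\times S^q))$, paired with the product bordism, is not realisable.*

Part 4 gives the exact range of validity of [N2, Theorem 1.1] when $H_{q-1}(B)$ is free.

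**Theorem C.** *For every even $q\ge4$ there are arbitrarily large finite families of closed simply-connected smooth $2q$-manifolds with the following properties. They have the same normal $(q-1)$-type, they admit bordant smoothings in it with isomorphic Q-forms, and they are pairwise not homotopy equivalent.*

So the Q-form conjecture is false. By contrast, the stably diffeomorphic manifolds of [CCPS] are distinguished by their Q-forms. For $q=4$ our examples have $H_3(B)=0$, so every isomorphism of Q-forms extends to $\mathbb Z/m$ coefficients. Hence the criterion of [N2] is not sufficient when $Q$ has torsion.

The proofs do not use [N1] or [N2]. They combine Kreck's stabilisation argument with surgery on links in $M\times[0,1]$. The Seifert forms and variations below are modelled on those of Picard–Lefschetz theory. Related variations are used for 4-manifolds with boundary in [Sa, OP].

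## 2. The primary obstruction

This section does not use $\xi$. We define $o(w,I)=[\alpha\cap w]$ for any $w\in H_{2q+1}(B,N)$ with $\partial w=[M_1]-[M_0]$. Signs written $\pm$ depend only on $q$ and on conventions.

The classes in $H^q(M;C)$ with zero evaluation form the group
$$\operatorname{Ext}(H_{q-1}(M),C)=\operatorname{tors}H^q(M)\otimes C.$$
Poincaré duality maps this group onto the image of $T\otimes C$ in $H_q(M;C)$. Thus for $\Psi\in\operatorname{Aut}E(M)$ there is a well-defined element
$$o(\Psi)=[f_*(z\cap[M])]\in\mathcal H(A),$$
where $z\in H^q(M;A)$ is any class evaluating as $1-\Psi\colon H\to A$.

If $\Psi|_T=1$, then $o(\Psi)$ is, up to sign, the image in $\bar Q\otimes A$ of $1-\Psi\in\operatorname{Hom}(F,A)\cong F\otimes A$. It therefore generalises the element $(b\otimes\mathrm{id})(\hat\mu)$ of [N2].

**Lemma 2.1.**

(a) *$o(w,I)$ is independent of $\alpha$. In particular $o(W,I)$ depends only on $I$ and the bordism class of $W$.*

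(b) *For composable pairs, $o(w+w',I'I)=o(w,I)+I^{-1}_*o(w',I')$.*

(c) *If $\chi\colon H\to\mathbb Z$ is a homomorphism, then $(\chi|_A)_*o(w,I)=0$.*

(d) *Let $W$ be an h-cobordism, or the mapping cylinder of an orientation-preserving homotopy equivalence over $B$. Let $J\colon E(M_0)\to E(M_1)$ be the induced isomorphism. Then $o(W,I)=\pm o(I^{-1}J)$. In particular $o(W,J)=0$.*

*Proof.* For $z=(z_0,z_1)\in H^q(N;C)$ we have
$$\delta z\cap w=\pm\big(f_{1*}(z_1\cap[M_1])-f_{0*}(z_0\cap[M_0])\big).\tag{2.1}$$

(a) Two choices of $\alpha$ differ by an element of $\operatorname{Ext}(H_q(B,N),A)$. Since $H_q(N)\to Q$ is onto, $H_q(B,N)$ injects into $H_{q-1}(N)$. So the difference is $\delta z$ for some $z\in\operatorname{Ext}(H_{q-1}(N),A)$. Since $\mu_0(T_0)=\mu_1(T_1)$, the class (2.1) lies in the image of $T\otimes A$.

(b) Choose a class in $H^{q+1}(B,M_0\sqcup M_1\sqcup M_2;A)$ that evaluates as $\partial$ followed by $x_0+I^{-1}x_1+(I'I)^{-1}x_2$. Its restrictions to the three pairs compute the three terms.

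(c) Choose $z_0,z_1$ evaluating as $\chi$ and $\chi I^{-1}$. Then $\chi_*\alpha$ and $\pm\delta z$ have the same evaluation. By the argument of (a), we may compute with $\delta z$. Since $I$ is an isometry, $I(z_0\cap[M_0])\equiv z_1\cap[M_1]$ modulo torsion. So (2.1) vanishes in $\bar Q$.

(d) Since $H^*(W,M_1;A)=0$, the pullback of $\alpha$ to $(W,N)$ is $\delta(z_0,0)$ for some $z_0$. For $x\in H$, the class $(x,-Jx)$ is the boundary of an element of $H_{q+1}(W,N)$. Hence $z_0$ evaluates as $\pm(1-I^{-1}J)$. Apply (2.1). ∎

A *variation* of $\Psi$ is a homomorphism $\omega\colon A^*\to A$ with $\Psi(x)=x-\omega(\hat x)$ for all $x\in H$.

**Lemma 2.2.** *$o(\Psi)=0$ if and only if $\Psi$ has a variation.*

*Proof.* As $z$ ranges over the classes evaluating as $1-\Psi$, the class $z\cap[M]$ ranges over a coset of the image of $T\otimes A$. So $o(\Psi)=0$ if and only if $f_*(z\cap[M])=0$ for some such $z$.

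Since $H_q(B,M)=0$, we have $H_{q+1}(B,M;A)=H_{q+1}(B,M)\otimes A$. Therefore the kernel of $H_q(M;A)\to H_q(B;A)$ is the image of $A\otimes A$. Thus $o(\Psi)=0$ if and only if
$$(1-\Psi)x=\sum_i\lambda(x,a_i')\,a_i\qquad\text{for some }a_i,a_i'\in A.$$
Every homomorphism $A^*\to A$ has the form $\phi\mapsto\sum\phi(a_i')a_i$, so this is the stated condition. ∎

## 3. Seifert data

Let $\Lambda=0$ if $\epsilon=1$, and let $\Lambda$ be $2\mathbb Z$ or $\mathbb Z$ if $\epsilon=-1$. In this section $H$ is any finitely generated abelian group with an $\epsilon$-symmetric form $\lambda$ that is unimodular modulo torsion. We are given a subgroup $A\le H$ and a function $\kappa\colon A\to\mathbb Z/\Lambda$ with
$$\kappa(a+a')=\kappa(a)+\kappa(a')+\lambda(a,a').$$
If $\epsilon=1$ we require $\kappa(a)=\frac12\lambda(a,a)$. The hyperbolic plane $\mathbb H$ has a basis $e,e'$ with $\lambda(e,e')=1$ and $\kappa(e)=\kappa(e')=0$.

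Let $\omega$ be a variation of an isometry $\Psi$ of $H$. Then
$$\lambda(\omega\phi,\omega\phi')=\phi(\omega\phi')+\epsilon\,\phi'(\omega\phi).\tag{3.1}$$
Indeed, for $\phi=\hat x$ and $\phi'=\hat x'$ this says $\lambda(\Psi x,\Psi x')=\lambda(x,x')$, and the subgroup $\hat H=\{\hat x\}$ has finite index in $A^*$. Define the *defect*
$$\Delta_\omega\colon A^*\to\mathbb Z/\Lambda,\qquad \Delta_\omega(\phi)=\kappa(\omega\phi)-\phi(\omega\phi).$$
By (3.1) it is a homomorphism, and **it vanishes automatically unless $\Lambda=2\mathbb Z$**.

A *Seifert datum* $(K,j,\psi)$ consists of a finitely generated free abelian group $K$, a homomorphism $j\colon K\to A$, and a unimodular bilinear form $\psi$ on $K$, such that
$$\psi(k,l)+\epsilon\psi(l,k)=\lambda(jk,jl),\qquad \psi(k,k)\equiv\kappa(jk)\pmod\Lambda.\tag{3.2}$$
Its *monodromy* is the map $H\to H$ given by
$$x\mapsto x-jk,\qquad\text{where }\psi(k,\cdot)=\lambda(x,j\,\cdot).$$
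By (3.2) the monodromy preserves $\lambda$ and $\kappa$. It fixes all torsion elements.

The monodromies form a group $R$. The composite $\Psi_2\Psi_1$ is the monodromy of $(K_1\oplus K_2,\ j_1+j_2,\ \psi)$, where
$$\psi(k_1+k_2,l_1+l_2)=\psi_1(k_1,l_1)+\lambda(j_1k_1,j_2l_2)+\psi_2(k_2,l_2).$$
Replacing $\psi$ by $\epsilon\psi^{\mathsf T}$ inverts the monodromy.

We need two families of elements of $R$.

* If $a\in A$ and $\kappa(a)\equiv n=\pm1$, the rank one datum $\psi=(n)$ gives $x\mapsto x-n\lambda(x,a)a$.
* Let $u,a\in A$ with $\kappa(u)=0$, $\lambda(u,a)=0$ and $n\equiv\kappa(a)$. The datum $\psi=\left(\begin{smallmatrix}0&1\\-\epsilon&n\end{smallmatrix}\right)$ on generators mapping to $u,a$ gives the Eichler transformation
$$E_{u,a,n}(x)=x+\epsilon\lambda(x,u)a-\lambda(x,a)u-\epsilon n\lambda(x,u)u.$$

The next lemma is a version of the vanishing of the odd L-groups of $\mathbb Z$.

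**Lemma 3.1.** *Suppose $H=A=T\oplus\mathbb H^r$ with $T$ finite. Every automorphism $\Psi$ that preserves $\lambda$ and $\kappa$ and fixes $T$ pointwise lies in $R$.*

*Proof.* The case $r=0$ is trivial. Let $r=1$. We first find an element of $R$ that agrees with $\Psi$ on $H/T$.

* If $\epsilon=1$, the isometry group of $\mathbb H$ is generated by the reflections in $e\pm e'$.
* If $\epsilon=-1$, and either $\Lambda=\mathbb Z$ or $\kappa|_T\ne0$, then $e$ and $e'$ can be altered by torsion elements to have $\kappa\equiv1$. The resulting rank one monodromies generate $SL_2(\mathbb Z)$ on $H/T$.
* Otherwise $\Psi$ acts on $H/T$ by an element of the theta group. This group is generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The first is $E_{e,0,-2}$, and their product is the rank one monodromy with $a=e+e'$, $n=-1$.

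So we may assume $\Psi e=e+t$ and $\Psi e'=e'+t'$, where $t,t'\in T$ and necessarily $\kappa(t)=\kappa(t')=0$. This map is $E_{t,-e',0}\,E_{t',-\epsilon e,0}$.

Now let $r\ge2$, and take coordinates modulo $T$. The group $R$ contains the isometries of each plane. It also contains the maps $E_{e_i,e_l',0}$ with $i\ne l$, which generate $SL_r(\mathbb Z)$. So any coordinate of a vector can be moved into the $e_1$-position, with either sign. Choose $x$ in the $R$-orbit of $\Psi e_1$ whose $e_1$-coordinate $s$ is positive and minimal.

For $c\in\{\pm e_i,\pm e_i':i\ge2\}$, the map $E_{e_1',c,0}$ adds $\epsilon sc$ to $x$ and otherwise changes only the $e_1'$-coordinate. By division with remainder and minimality, $s$ divides the coordinates in the planes $i\geq2$. We may therefore assume $x\equiv se_1+s'e_1'$. Applying $E_{e_1,e_2,0}$ puts $s'$ into the $e_2$-position without changing $s$, so $s\mid s'$. As $x$ is primitive modulo $T$, we get $s=1$.

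Write $x=e_1+a+s'e_1'$ with $a\perp e_1,e_1'$. The equation $\kappa(x)=0$ gives $\kappa(a)\equiv-s'$, and $x=E_{e_1',\epsilon a,-\epsilon s'}(e_1)$. So we may assume $\Psi e_1=e_1$.

Then $\Psi e_1'=e_1'+a+s''e_1$, for some new $a\perp e_1,e_1'$ with $\kappa(a)\equiv-s''$. This vector is $E_{e_1,a,-s''}(e_1')$, and $E_{e_1,a,-s''}$ fixes $e_1$. So we may assume that $\Psi$ fixes the first plane, and induction finishes the proof. ∎

**Proposition 3.2.** *An isometry of $H$ is a monodromy if and only if it has a variation with zero defect.*

*Proof.* Given a Seifert datum, put $\omega\phi=jk$, where $\psi(k,\cdot)=\phi\circ j$. This is a variation of the monodromy, and $\kappa(jk)\equiv\psi(k,k)=\phi(jk)$.

Conversely, let $\omega$ be a variation of $\Psi$ with zero defect. On $P=A\oplus A^*$ define
$$\lambda_P\big((a,\phi),(a',\phi')\big)=\lambda(a,a')+\phi(a')+\epsilon\phi'(a),\qquad \kappa_P(a,\phi)=\kappa(a)+\phi(a).$$
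We claim that $P\cong\operatorname{tors}A\oplus\mathbb H^r$. Choose a complement $A'$ of $\operatorname{tors}A$, and an upper triangular bilinear form $\gamma$ on $A'$ with $\gamma+\epsilon\gamma^{\mathsf T}=\lambda$ and $\gamma(a,a)\equiv\kappa(a)$. Then $\{(a,-\gamma(a,\cdot)):a\in A'\}$ and $A^*$ are dually paired complementary summands of $A'\oplus A^*$. Both $\lambda_P$ and $\kappa_P$ vanish on each, which proves the claim.

For $p\in P$ let $\hat p=\lambda_P(p,\cdot)|_A$, and define
$$\Psi_P(p)=p-(\omega\hat p,0).$$
This map preserves $\lambda_P$ by (3.1), preserves $\kappa_P$ because $\Delta_\omega=0$, and fixes the torsion. So it is an automorphism. By Lemma 3.1 it is the monodromy of a datum $(K,(j_1,j_2),\psi)$ in $P$.

For $\phi\in A^*$ define $k_\phi\in K$ by $\psi(k_\phi,\cdot)=\phi\circ j_1$. Evaluating $\Psi_P$ at $(0,\phi)$ gives
$$j_1k_\phi=\omega\phi,\qquad j_2k_\phi=0.$$
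Hence the endomorphism $\eta(k)=k_{j_2k}$ of $K$ satisfies $\eta^2=0$. It follows that
$$\psi'(k,l)=\psi(k-\eta k,l)=\psi(k,l)-(j_2k)(j_1l)$$
is unimodular. By the definitions of $\lambda_P$ and $\kappa_P$, the triple $(K,j_1,\psi')$ satisfies (3.2) in $A$. Finally $\psi'(k_\phi,\cdot)=\phi\circ j_1$, so its monodromy is $x\mapsto x-j_1k_{\hat x}=x-\omega\hat x=\Psi x$. ∎

## 4. Surgery on links in $M\times[0,1]$

Let $M$ be a smoothing. By the Hurewicz theorem there is a surjection
$$\partial\colon\pi_{q+1}(f)\cong H_{q+1}(B,M)\to A.$$
Each $x\in\pi_{q+1}(f)$ determines a regular homotopy class of framed immersions of $S^q$, both in $M$ and in $M\times[0,1]$. A framed embedding can be used for a surgery over $(B,\xi)$ killing $x$ exactly when it lies in this class [W1, Theorem 1.1]. Both classes are determined by the same stable framing. So a framed immersion in $M$ lies in the first class if and only if its product with an interval lies in the second.

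The self-intersection number $\tilde\kappa(x)\in\mathbb Z/(1-\epsilon)$ of the immersion in $M$ satisfies [W1, Theorem 5.2]
$$\tilde\kappa(x+y)=\tilde\kappa(x)+\tilde\kappa(y)+\lambda(\partial x,\partial y),\qquad \lambda(\partial x,\partial x)=(1+\epsilon)\tilde\kappa(x).$$

### Diagram links

Represent $x_1,\dots,x_n\in\pi_{q+1}(f)$ by framed immersions in $M$ in general position. At each double point, declare one sheet to be the lower one. This lifts the immersions to a framed link $\Sigma_1\sqcup\dots\sqcup\Sigma_n\subset M\times(0,1)$ whose last framing vector is vertical. We call it a *diagram link*. Surgery on it is a surgery over $(B,\xi)$.

Conversely, every framed link used for such a surgery is isotopic to a diagram link. This follows from the compression theorem [RS]: a normal vector field on a compact submanifold of $M\times\mathbb R$ of dimension less than $\dim M$ can be made vertical by an isotopy.

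Let $K=\mathbb Z^n$, and let $j\colon K\to A$ send the $i$th basis vector to $\partial x_i$. Give each double point the sign of the local intersection number of the lower sheet with the upper sheet. Let $\psi_{il}$ be the sum of the signs of the points where $\Sigma_i$ passes under $\Sigma_l$. Then
$$\psi+\epsilon\psi^{\mathsf T}=j^*\lambda,\qquad \psi_{ii}\equiv\tilde\kappa(x_i)\pmod{1-\epsilon}.\tag{4.1}$$

*Every matrix satisfying (4.1) arises in this way.* A finger move creates two double points of opposite signs between two sheets. Make opposite choices of lower sheet at the two points. This changes $(\psi_{il},\psi_{li})$ by $\pm(1,-\epsilon)$ if $i\ne l$, and changes $\psi_{ii}$ by $\pm(1-\epsilon)$ if $i=l$.

Let $Y$ be the link exterior, and let $s_0,s_1\colon H\to H_q(Y)$ be induced by the two ends. Then $Y$ is simply-connected and has the homology of $M$ below degree $q$. Moreover $H_q(Y)=s_1(H)\oplus K^*$, where $K^*$ is generated by the meridians.

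With suitable orientations, the meridian coefficients of a cycle count the points where it passes under the link. To see this, push the cycle up to $M\times1$. Writing $\ell\colon K\to H_q(Y)$ for the longitudes, we obtain
$$s_0(x)=s_1(x)+\lambda(x,j\,\cdot),\qquad \ell(k)=s_1(jk)+\psi(k,\cdot).\tag{4.2}$$

### The quadratic function

The kernel of $\partial$ is the image of $H_{q+1}(B)$. Let $q$ be odd, and let $x$ be the image of $c\in H_{q+1}(B)$. We claim that
$$\tilde\kappa(x)=\langle v_{q+1}(\xi),c\rangle.$$
Let $Z^{2q+2}$ be the trace of surgery on a one-component diagram link for $x$. Comparing the exact sequences of $(Z,M)$ and $(B,M)$ shows that $c$ lifts to a class in $H_{q+1}(Z)$ running once over the handle. The self-intersection number of this class is, up to sign, the linking number of the null-homologous sphere $\Sigma_1$ with its longitude. By (4.2) this is $\pm\psi_{11}$. Wu's formula and (4.1) prove the claim.

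Put $\Lambda=0$ if $q$ is even, $\Lambda=2\mathbb Z$ in Arf type, and $\Lambda=\mathbb Z$ otherwise. In all cases $\tilde\kappa$ induces a function $\kappa\colon A\to\mathbb Z/\Lambda$ as in §3. Moreover, if $a\in A$ and $n\equiv\kappa(a)\pmod\Lambda$, then $a=\partial x$ for some $x$ with $\tilde\kappa(x)\equiv n\pmod{1-\epsilon}$.

**Proposition 4.1.** *The automorphisms of $H$ induced by h-cobordisms bordant to $M\times[0,1]$ are exactly the monodromies of Seifert data in $A$.*

*Proof.* Let $V$ be obtained by surgery on a diagram link. It is simply-connected, both ends induce homology isomorphisms below degree $q$, and $H_q(V)=H_q(Y)/\ell(K)$. By (4.1) and (4.2),
$$H_q(V,M\times1)\cong\operatorname{coker}\psi,\qquad H_q(V,M\times0)\cong\operatorname{coker}\psi^{\mathsf T}.$$
By duality, $V$ is an h-cobordism if and only if $\psi$ is unimodular. In that case $(K,j,\psi)$ is a Seifert datum. If $\psi(k,\cdot)=\lambda(x,j\,\cdot)$, then (4.2) gives $s_0(x)=s_1(x-jk)+\ell(k)$. So $I_V$ is the monodromy.

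Given a Seifert datum, lift the images of a basis of $K$ to elements $x_i$ satisfying (4.1). Surgery on a diagram link with matrix $\psi$ realises its monodromy.

Conversely, let $Z$ be a bordism from $M\times[0,1]$ to an h-cobordism $V$. By surgery below the middle dimension, arrange that $\pi_i(Z)\to\pi_i(B)$ is an isomorphism for $i\le q$. Then $(Z,M\times[0,1])$ and $(Z,V)$ are $q$-connected. By duality, $H_*(Z,M\times[0,1])$ is free and concentrated in degree $q+1$.

All these manifolds are simply-connected and $\dim Z\ge6$. By Smale's theorem on minimal handle decompositions [Sm], $Z$ is built from $M\times[0,1]$ using only $(q+1)$-handles. Thus $V$ is obtained by surgery on a diagram link. ∎

Propositions 3.2 and 4.1 prove the Corollary.

## 5. Proof of Theorem A

Let $U_g(M)$ be the boundary connected sum of $M\times[0,1]$ with $g$ copies of $S^q\times D^{q+1}$. Each copy carries the normal structure restricted from $D^{2q+1}$. This is a bordism from $M$ to the smoothing
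$$M^g=M\#g(S^q\times S^q).$$
We have $H_q(M^g)=H\oplus\mathbb H^g$, and the kernel of the map to $Q$ is $A\oplus\mathbb H^g$. Up to homotopy, $U_g(M)$ is obtained from $M^g$ by attaching $(q+1)$-cells along $e_1',\dots,e_g'$.

A *presentation* of $W$ is an h-cobordism $V$ from $M_0^g$ to $M_1^g$ such that $W$ is bordant to
$$U_g(M_0)\cup V\cup\overline{U_g(M_1)}.$$
The bar denotes the reversed bordism. Put
$$\Psi_V=(I\oplus1)^{-1}I_V\in\operatorname{Aut}E(M_0^g).$$

**Lemma 5.1.**

(a) *Every pair $(W,I)$ has a presentation.*

(b) *A presentation $V$ can be stabilised to one of any larger genus, replacing $\Psi_V$ by $\Psi_V\oplus1$.*

(c) *In $\mathcal H(A)\oplus\mathcal H(\mathbb H^g)$ we have $(o(W,I),0)=\pm o(\Psi_V)$.*

(d) *If $\Psi_V$ is a monodromy, then $(W,I)$ is realisable.*

*Proof.* (a) This is essentially Kreck's stable diffeomorphism argument [K2]. Make $W\to B$ $q$-connected by surgery. Then both pairs $(W,M_i)$ are $(q-1)$-connected. By handle trading [W2], $W$ has a decomposition with handles of index $q$ and $q+1$ only.

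The $q$-handles are attached along elements of $\pi_q(f_0)=0$. For framed $(q-1)$-spheres in $M_0$, regular homotopy implies isotopy by general position. So these elements determine the trace together with its normal structure, and the lower half of $W$ is $U_g(M_0)$. Likewise the upper half is $\overline{U_{g'}(M_1)}$. Since $H_0\cong H_1$, we have $g=g'$. Take $V$ to be a collar of the middle level.

(b) Choose an arc in $V$ joining its ends, framed compatibly with the normal structure. Along it, take the connected sum with $(S^q\times S^q)\times[0,1]$. The result is an h-cobordism inducing $I_V\oplus1$. The corresponding boundary connected sum of $V\times[0,1]$ with $(S^q\times D^{q+1})\times[0,1]$ shows that it is again a presentation.

(c) By Lemma 2.1(d), $\pm o(\Psi_V)=o(V,I\oplus1)$. The coordinates of $\mathbb H^g$ extend over $H\oplus\mathbb H^g$, so the second component vanishes by Lemma 2.1(c).

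For the first component, put $U=U_g(M_0)\sqcup U_g(M_1)$. We have $H_q(U_g(M_i))=H_i\oplus\mathbb Z^g$; let $\mathrm{pr}$ be the projection to $H_i$. Choose a class in $H^{q+1}(B,U;A)$ evaluating as $\partial$ followed by $\mathrm{pr}\,x_0+I^{-1}\mathrm{pr}\,x_1$. Its restrictions compute $o(W,I)$ and the first component of $o(V,I\oplus1)$. These agree, because $[W]$ and $[V]$ have the same image in $H_{2q+1}(B,U)$.

(d) Let $\sigma$ be the isometry of $\mathbb H^g$ with $e_i\mapsto e_i'$ and $e_i'\mapsto\epsilon e_i$. By Lemma 3.1, $1\oplus\sigma$ is a monodromy, and hence so is $\Psi_V^{-1}(1\oplus\sigma)$. Realise the latter by Proposition 4.1 and glue the result to the bottom of $V$. This gives a presentation $V'$ with $I_{V'}=I\oplus\sigma$.

Up to homotopy, $W'=U_g(M_0)\cup V'\cup\overline{U_g(M_1)}$ is obtained from $V'$ by attaching $2g$ cells of dimension $q+1$. Their attaching classes form a basis of the summand $\mathbb H^g$ of $H_q(V')=H_1\oplus\mathbb H^g$. Thus $W'$ is simply-connected, and both ends induce homology isomorphisms in degrees at most $q$. By duality $W'$ is an h-cobordism, and $I_{W'}=I$. ∎

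**Proof of Theorem A(1).** Necessity is Lemma 2.1(a),(d). If $o(W,I)=0$, then $\Psi_V$ has a variation by Lemmas 5.1(c) and 2.2. Its defect vanishes because $\Lambda\ne2\mathbb Z$. Proposition 3.2 and Lemma 5.1(d) finish the proof. ∎

### The secondary obstruction

Suppose $(B,\xi)$ is of Arf type. Then $q\ge3$, so h-cobordisms are products and preserve $\kappa$. With $\hat A=\{\hat a:a\in A\}$, put
$$\mathcal O_2=\frac{\operatorname{Hom}(A^*/\hat A,\ \mathbb Z/2)}{\{\kappa\circ\theta\ :\ \theta\in\operatorname{Hom}(A^*/\hat H,\ A)\}}.$$
The denominator is a subgroup, since $A^*/\hat H$ is finite and $\kappa$ is additive on torsion. Adding $\mathbb H^g$ to $H$ and $A$ does not change $\mathcal O_2$.

Let $\Psi$ preserve $\kappa$ and have a variation $\omega$. For $a\in A$ we have $\Delta_\omega(\hat a)=\kappa(\Psi a)-\kappa(a)=0$. The other variations of $\Psi$ are the maps $\omega+\theta$ with $\theta\in\operatorname{Hom}(A^*/\hat H,A)$, and $\Delta_{\omega+\theta}=\Delta_\omega+\kappa\circ\theta$. So
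$$\Delta(\Psi)=[\Delta_\omega]\in\mathcal O_2$$
is well defined. By Proposition 3.2, it vanishes exactly when $\Psi$ is a monodromy.

The invariant $\Delta$ is additive. If $\omega_i$ is a variation of $\Psi_i$, then $\Psi_1\Psi_2$ has the variation
$$\omega\phi=\omega_2\phi+\omega_1\phi',\qquad\text{where }\phi'=\phi-\widehat{\omega_2\phi}.$$
Expanding gives $\Delta_\omega(\phi)=\Delta_{\omega_2}(\phi)+\Delta_{\omega_1}(\phi')$. The last term equals $\Delta_{\omega_1}(\phi)$, because $\Delta_{\omega_1}$ vanishes on $\hat A$.

If $I$ preserves $\kappa$ and $o(W,I)=0$, choose a presentation $V$ and define
$$o_2(W,I)=\Delta(\Psi_V)\in\mathcal O_2.$$
This is independent of $V$. Indeed, by Lemma 5.1(b) we may compare presentations $V,V'$ of the same genus. Bordism classes of bordisms form a groupoid, so $V\cup\overline{V'}$ is bordant to the product. By Proposition 4.1, $I_{V'}^{-1}I_V$ is a monodromy. Additivity gives $\Delta(\Psi_V)=\Delta(\Psi_{V'})$.

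**Proof of Theorem A(2).** If $(W,I)$ is realisable, then $I$ preserves $\kappa$, and there is a presentation with $g=0$ and $\Psi_V=1$. So both obstructions vanish. Conversely, if the three conditions hold, then $\Psi_V$ is a monodromy and Lemma 5.1(d) applies. ∎

The secondary obstruction cannot be omitted. For odd $q$, take $B=S^q$ with the trivial bundle and $M=\partial(S^q\times D^{q+1})$. Then $A=\mathbb Ze'$ and $\kappa=0$. The automorphism $x\mapsto x-\lambda(x,e')e'$ has the unique variation $\phi\mapsto\phi(e')e'$, whose defect is nonzero.

## 6. Proof of Theorem B

From now on $q$ is even. Let $x,y\in\operatorname{Hom}(\bar Q,\mathbb Q/\mathbb Z)\subset H^q(B;\mathbb Q/\mathbb Z)$. Lift $x\circ\mu$ to a homomorphism $\tilde x\colon H\to\mathbb Q$. It restricts to an element $\phi_x\in A^*$. Define
$$b(w,I)(x,y)=y\big((\phi_x)_*o(w,I)\big).$$
By Lemma 2.1(c) this is independent of the lift, and hence bilinear. By Lemma 2.1(b), $b$ is additive under composition of pairs.

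Every element of $A^*$ extends to a homomorphism $H\to\mathbb Q$, and so equals some $\phi_x$. Therefore
$$b(w,I)=0\iff o(w,I)\in\mathcal H(\operatorname{tors}A).\tag{6.1}$$

**Lemma 6.1.** *Adding $c\in H_{2q+1}(B)$ to $w$ changes $b(w,I)(x,y)$ by $\pm\langle\beta x\cup y,c\rangle$.*

*Proof.* Choose a rational cocycle on $N$ evaluating as $(\tilde x,\tilde xI^{-1})$. Its reduction modulo $\mathbb Z$ represents $x|_N$. So it extends to a rational cochain on $B$ whose reduction is a cocycle representing $x$. The coboundary of this cochain is an integral cocycle on $(B,N)$ with the same evaluation as $\pm(\phi_x)_*\alpha$. As in Lemma 2.1(a), it may be used to compute $(\phi_x)_*o$. Its class in $H^{q+1}(B)$ is $\beta x$. ∎

Let $x^\sharp\in F\otimes\mathbb Q$ be the vector with $\lambda(x^\sharp,\cdot)=\tilde x$. For $\Psi\in\operatorname{Aut}E(M)$ put
$$b_\Psi(x,y)=\lambda\big(x^\sharp,(1-\Psi)y^\sharp\big)\in\mathbb Q/\mathbb Z.\tag{6.2}$$
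The integral functional $\phi_x\circ(1-\Psi)$ is dual to $c_x=(1-\Psi^{-1})x^\sharp$. Thus $c_x\in F$, and
$$b_\Psi(x,y)=y(\bar\mu c_x)=\pm y\big((\phi_x)_*o(\Psi)\big).$$
By Lemmas 2.1 and 5.1(c), the map $\Psi\mapsto b_\Psi$ is a homomorphism, and for every presentation $V$,
$$b(W,I)=\pm b_{\Psi_V}.\tag{6.3}$$

A nonzero multiple of $c_x$ lies in $\ker\bar\mu$, so $b_\Psi(x,y)$ depends on $y$ only through $y|_S$. Since $\Psi$ is an isometry,
$$b_\Psi(x,x)=\lambda(c_x,x^\sharp)=\tfrac12\lambda(c_x,c_x)=b_\Psi(x,v).$$
Polarising shows that $b_\Psi$ is skew-symmetric. Hence $b_\Psi$ and $b(W,I)$ lie in $\mathcal L$.

Write $S=\bigoplus_{i\ge0}\langle z_i\rangle$, where $z_i$ has prime power order $n_i$. We may assume $v(z_i)=0$ for $i\ge1$. To arrange this when $v|_S\neq0$, take $z_0$ of least order among the generators on which $v$ is nonzero, and add it to the other such generators. Let $x_i\in S^\vee$ be given by $x_i(z_l)=\delta_{il}/n_i$. Then $v|_S$ is $0$ or $(n_0/2)x_0$.

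**Lemma 6.2.** *The homomorphism $\operatorname{Aut}E(M^1)\to\mathcal L$, $\Psi\mapsto b_\Psi$, is onto. Moreover*
$$\mathcal L\cong D\oplus\bigoplus_{i<l}\mathbb Z/\gcd(n_i,n_l),$$
*where $D=\mathbb Z/2$ if $n_0=2$ and $v(z_0)\ne0$, and $D=0$ otherwise.*

*Proof.* A form $b\in\mathcal L$ is skew-symmetric and satisfies $b(x_i,x_i)=b(x_i,v)$. So it is determined by the entries $b(x_l,x_i)$ for $i<l$, together with $b(x_0,x_0)$. The last entry is killed by $2$ and equals $b(x_0,v)$, so it vanishes unless $D\ne0$. These entries embed $\mathcal L$ in the displayed group. We realise generators of that group by automorphisms.

It suffices to construct isometries $\Psi$ of $F\oplus\mathbb H$ preserving $\bar\mu$. Indeed, $1-\Psi$ then lifts to a map into $A\oplus\mathbb H$, and this lifts $\Psi$ to an automorphism of $E(M^1)$.

Let $i<l$ and $m=\gcd(n_i,n_l)$. Lift $(n_l/m)z_l$ and $(n_i/m)z_i$ to $h,h'\in F$. The number $\lambda(h,h)$ is even. Replace $h$ and $h'$ by
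$$h+e-\tfrac12\lambda(h,h)e'\qquad\text{and}\qquad h'-\lambda(h,h')e'.$$
Now $\lambda(h,h)=\lambda(h,h')=0$. The number $c=\frac m2\lambda(h',h')$ is an integer, because $v$ vanishes on elements of odd order.

The isometry $\Psi=E_{h,mh',mc}$ preserves $\bar\mu$, since $mh$ and $mh'$ lie in $\ker\bar\mu$. By (6.2),
$$b_\Psi(x,y)=m\big(\tilde x(h)\tilde y(h')-\tilde x(h')\tilde y(h)+c\,\tilde x(h)\tilde y(h)\big).$$
So $b_\Psi(x_l,x_i)=1/m$, and all other entries below the diagonal vanish.

If $D\ne0$, lift $z_0$ to $h\in F\oplus\mathbb H$ with $\lambda(h,h)=1$. The reflection in $h$ preserves $\bar\mu$ and has $b_\Psi(x,y)=2\tilde x(h)\tilde y(h)$. This form generates $D$. ∎

We also use the standard splitting consequence of the Whitney trick (see [W1, Chapter 5]).

**Lemma 6.3.** *Let $q\ge4$, and let $u_i,u_i'\in A$ for $1\le i\le g$ be a hyperbolic basis of a copy of $\mathbb H^g$. There are a smoothing $M'$ and a diffeomorphism $M\to(M')^g$, compatible with the normal structures, that takes $u_i,u_i'$ to $e_i,e_i'$.*

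*Proof.* Lift the classes to $\pi_{q+1}(f)$. The resulting framed immersions have zero self-intersection number. The Whitney trick turns them into $g$ disjoint pairs of embedded spheres, each pair meeting once. A neighbourhood of each pair is a punctured $S^q\times S^q$. Its normal structure is the standard one, since the structure on each core extends over the surgery handle. Replace these neighbourhoods by discs. This changes neither $\pi_1$, nor the homology below degree $q$, nor the image of $\mu$. So the result is a smoothing $M'$. ∎

**Lemma 6.4.** *Let $q\ge4$. Every element of $\mathcal L$ equals $b(W,I)$ for some smoothing $M_1$ and some pair $(W,I)$ from $M_0$ to $M_1$.*

*Proof.* Given $\Psi\in\operatorname{Aut}E(M_0^1)$, apply Lemma 6.3 to $\Psi^{-1}e,\Psi^{-1}e'$. We obtain $M_1$ and a cylinder $V$ from $M_0^1$ to $M_1^1$ such that $I_V\Psi^{-1}$ takes $e,e'$ to $e,e'$. So $I_V\Psi^{-1}=I\oplus1$ for an isomorphism $I$. The bordism $W$ presented by $V$ has $\Psi_V=\Psi$. Apply (6.3) and Lemma 6.2. ∎

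**Proof of Theorem B.** (1) If $W$ is bordant to an h-cobordism inducing $J$, then $b(W,J)=0$. Additivity gives $b(W,I)\in\mathcal L_{\rm aut}$.

Conversely, after precomposing $I$ with an automorphism, we may assume $b(W,I)=0$. Choose a presentation $V$. Keep $I$ unchanged on a complement of $T$, and redefine it on $T$ to agree with $I_V$. It is still an isomorphism of Q-forms, and $b(W,I)$ is unchanged by (6.3).

Now $\Psi=\Psi_V$ fixes $T$. By (6.1) and Lemma 5.1(c), the image of $1-\Psi$ in $\bar Q\otimes(A\oplus\mathbb H^g)$ lies in $\bar Q\otimes\operatorname{tors}A$. Choose
$$t\in F\otimes\operatorname{tors}A\cong\operatorname{Hom}(F,\operatorname{tors}A)$$
with the same image. Regard $t$ as an endomorphism that is zero on $T$ and on $\mathbb H^g$. Replacing $I$ by $I(1-t)$ replaces $\Psi$ by $(1+t)\Psi$, and
$$1-(1+t)\Psi=(1-\Psi)-t+t(1-\Psi).$$
The images of the first two terms cancel. The image of the third is zero, because $t$ kills torsion. So $o(W,I(1-t))=0$, and Theorem A applies.

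(2) Send $M_1$ to the class of $b(W,I)$. By additivity and Lemma 6.1, this class is independent of $W$ and $I$, and depends only on the h-cobordism class of $M_1$. The map is onto by Lemma 6.4.

Suppose $M_1$ and $M_2$ have the same class. Changing $I_1$ by an automorphism and $W_1$ by a closed manifold, we may assume $b(W_1,I_1)=b(W_2,I_2)$. Then $b(\overline{W_1}\cup W_2,\ I_2I_1^{-1})=0$, and part (1) gives an h-cobordism.

(3) This follows from Lemma 6.2 and part (1).

(4) Here $T=0$ by duality. By (6.1) and Theorem A, a pair is realisable if and only if $b(W,I)=0$. Apply Lemma 6.2. ∎

## 7. Proof of Theorem C

Fix an even $q\ge4$, a prime $p\ge11$ and an integer $n\ge2$. Put
$$G=(\mathbb Z/p^2)^n\oplus(\mathbb Z/p)^n,\qquad X=K(G,2),\qquad B=X\times BO\langle q+1\rangle.$$
Here $BO\langle q+1\rangle$ is the $q$-connected cover of $BO$, and $\xi$ is pulled back from the universal bundle.

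The homotopy fibre of $B\to BO$ has no homotopy groups in degrees at least $q$. So $(B,\xi)$ is the normal $(q-1)$-type of every smoothing in it. The group $Q=H_q(X)$ is a finite $p$-group; let $m$ be its order.

### Step 1: a smoothing $M$ with $F\cong E_8^r$, $r>0$, and $\mu(T)=0$

Surgery below the middle dimension on $S^{2q}$ gives a null-bordant smoothing $M'$. Its form has signature zero. It is even, because $\lambda$ is even on $A\supset mH$ and $m$ is odd. So modulo torsion it is $\mathbb H^s$ for some $s$.

The group of homotopy $(2q-1)$-spheres is finite [KM]. Hence for some $r>s$, the boundary connected sum of $r$ copies of the $E_8$-plumbing can be closed by a disc. The resulting manifold $Y$ is $(q-1)$-connected and almost parallelisable, so it has a normal structure in $BO\langle q+1\rangle$. In the smoothing $M'\#Y$, the summand $E_8^r$ lies in $A$.

Consider a summand $\mathbb H\oplus E_8$ of $H_q(M'\#Y)$. Write $2m^2-1=a^2+b^2+c^2+d^2$. In the usual coordinates on $E_8$ put
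$$w=(1,a,b,c,d,0,0,0),\qquad w'=(1,0,0,0,0,0,0,1).$$
Then $u=m(e-e')+w$ and $u'=w'-u$ form a hyperbolic pair in $A$. Its orthogonal complement in $\mathbb H\oplus E_8$ is even, unimodular and positive definite of rank $8$, so it is $E_8$.

Do this for all $s$ planes, using a different copy of $E_8$ for each, and apply Lemma 6.3. We obtain a smoothing $M$, bordant to $Y$, with $F\cong E_8^r$.

The image of $[M]$ in $H_{2q}(X)$ is zero. Every torsion class in $H^q(M)$ is pulled back from $X$, since $H_{q-1}(M)\cong H_{q-1}(X)$. Poincaré duality now gives $\mu(T)=0$. Thus $S=\bar Q=Q$ and $v=0$.

### Step 2: a quotient of $\mathcal L$ on which closed classes vanish

Let $u_1,\dots,u_n,t_1,\dots,t_n\in H^2(X;\mathbb Z/p)$ be the standard generators, with the $u_i$ belonging to the summands $\mathbb Z/p^2$. Let $\beta_p$ be the mod $p$ Bockstein. Then $\beta_pu_i=0$, $\beta_pt_k\ne0$, and all powers of the $u_i$ are nonzero. Put
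$$x_{ik}=u_1^{q/2-2}u_it_k\in H^q(X;\mathbb Z/p).$$
Using $\mathbb Z/p\subset\mathbb Q/\mathbb Z$, regard these classes as characters of $Q$. For a bilinear form $b$ on $\operatorname{Hom}(Q,\mathbb Q/\mathbb Z)$ define
$$\rho(b)=\big(b(x_{ik},x_{jl})+b(x_{il},x_{jk})\big)_{i<j,\ k<l}\in(\mathbb Z/p)^d,\qquad d=\binom n2^2.$$

We have
$$\beta_px_{ik}\cup x_{jl}+\beta_px_{il}\cup x_{jk}=\beta_p\big(u_1^{q-4}u_iu_jt_kt_l\big).$$
Bocksteins evaluate to zero on integral homology classes. Hence *$\rho$ kills the form $\langle\beta x\cup y,c\rangle$ for every $c\in H_{2q+1}(X)$.*

On the other hand, *$\rho|_{\mathcal L}$ is onto.* The classes $\beta_px_{ik}=u_1^{q/2-2}u_i\,\beta_pt_k$ are linearly independent by the Künneth formula. Take dual classes in $H_{q+1}(X;\mathbb Z/p)$ and apply the integral homology Bockstein. Up to sign this gives elements $z_{ik}\in Q$ with
$$pz_{ik}=0,\qquad x_{jl}(z_{ik})=\delta_{ij}\delta_{kl}.$$
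For $i<j$ and $k<l$, consider the form
$$(x,y)\mapsto x(z_{ik})y(z_{jl})-x(z_{jl})y(z_{ik}),$$
with products taken in the field $\mathbb Z/p$. It is alternating, so it lies in $\mathcal L$. Its image under $\rho$ is the corresponding standard basis vector.

### Step 3: an invariant of isomorphisms

Let $I$ be an isomorphism between the Q-forms of two smoothings bordant to $M$. Their maps to $X$ are also $q$-connected, so §2 and Lemma 6.1 apply with $X$ in place of $B$. Define
$$\tau(I)=\rho\big(b(w,I)\big)\in(\mathbb Z/p)^d,$$
where $w\in H_{2q+1}(X,N)$ is any class with the correct boundary. By Step 2 and Lemma 6.1, this is independent of $w$. For a bordism $W$ over $B$ it equals $\rho(b(W,I))$, by naturality.

The invariant $\tau$ is additive under composition. By Lemma 2.1(d), it vanishes on isomorphisms induced by orientation-preserving homotopy equivalences over $X$.

We claim that $\tau$ also vanishes on $\operatorname{Aut}E(M)$. By (6.2), it factors through a homomorphism on the group $\Gamma$ of isometries of $E_8^r$ that preserve $\bar\mu$. The group $\Gamma$ permutes the $r$ summands.

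Suppose $\gamma\in\Gamma$ takes summand $i$ to summand $l\ne i$. Then $\Gamma$ contains the involution that equals $\gamma$ on summand $i$, equals $\gamma^{-1}$ on summand $l$, and is the identity elsewhere. Hence $\Gamma$ is generated by involutions and by $\Gamma\cap O(E_8)^r$. Since $|O(E_8)|=2^{14}\cdot3^5\cdot5^2\cdot7$ and $p\ge11$, every homomorphism from $\Gamma$ to a $p$-group is trivial. This proves the claim.

### Step 4: counting

By Step 2 and Lemma 6.4, for each $\theta\in(\mathbb Z/p)^d$ there are a smoothing $M_\theta$ bordant to $M$ and an isomorphism $I_\theta\colon E(M)\to E(M_\theta)$ with $\tau(I_\theta)=\theta$. The maps to $X$ identify each $H_2(M_\theta)$ with $G$.

Suppose $h\colon M_\theta\to M_{\theta'}$ is a homotopy equivalence inducing the identity on $G$. Then $h$ is a map over $X=K(G,2)$ up to homotopy. It preserves orientation, since both intersection forms are positive definite and nonzero. By Step 3,
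$$0=\tau\big(I_{\theta'}^{-1}h_*I_\theta\big)=\theta-\theta'.$$

Now fix $\theta_0$. For each $M_\theta$ homotopy equivalent to $M_{\theta_0}$, choose a homotopy equivalence $M_{\theta_0}\to M_\theta$. By the previous paragraph, the induced automorphisms of $G$ are pairwise distinct. So each homotopy type occurs at most $|\operatorname{Aut}G|\le|G|^{2n}=p^{6n^2}$ times in the family.

The manifolds $M_\theta$ therefore represent at least
$$p^{\binom n2^2-6n^2}$$
homotopy types. This number tends to infinity with $n$, which proves Theorem C. ∎
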